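\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\tS}{\widetilde{\mathbf{S}}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\hA}{\widehat{\mathcal{A}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tl}{\trianglelefteq}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
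\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A three-dimensional model for orbit categories]{A three-dimensional geometric model for orbit categories of graded gentle algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the triangulated orbit category of a smooth and proper graded gentle algebra by a mapping class is an invariant of the mapping torus. When this category is Hom-finite, we classify its indecomposable objects and prove an intersection-dimension formula. For surfaces of negative Euler characteristic, two Hom-finite orbit categories are equivalent if and only if they come from fibrations of the same graded sutured $3$-manifold that lie in the same face of the Thurston norm ball.
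\end{abstract}

\keywords{Geometric model, graded gentle algebras, orbit categories, fibered $3$-manifolds}
\maketitle

\section*{Introduction}

A graded marked surface answers the two basic questions about the perfect derived category of a smooth and proper graded gentle algebra. It describes the objects and morphisms, by curves and their intersections \cite{HKK,OPS}, and it decides when two such categories are equivalent \cite{LP,APS,O1,JSW,O2}. It also makes functors visible. Li, Qiu and Zhou \cite{LQZ} identified the Koszul functor with the half rotation of arcs, and deduced that crossing a closed arc computes the dimension of a morphism space.

Many triangulated categories, such as cluster categories and periodic derived categories, are obtained from a derived category by dividing out an autoequivalence. The quotient has to be completed to its triangulated hull \cite{Ke,FKQ}, and the new objects of the hull are usually hard to describe. For gentle algebras they are understood for cluster categories of unpunctured surfaces \cite{BZ} and for the quotient by the shift \cite{Ch,Wi}. But every graded mapping class gives an autoequivalence \cite{DK}, and these account for the derived Picard group modulo a subgroup determined by the first Hochschild cohomology \cite{O2}. To our knowledge, neither basic question has been answered for the quotient by a general mapping class, for example a pseudo-Anosov one.

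We answer both for all Hom-finite quotients, the second when the surface has negative Euler characteristic. The space that answers them is a $3$-manifold. Let $\bS^\lambda$ be a graded marked surface with graded gentle algebra $\Lambda$. A graded diffeomorphism $\varphi$ and a rank one local system $\xi$ on $\bS$ give an autoequivalence of $\per\Lambda$. Let $\cC(\varphi,\xi)$ be its triangulated orbit category (Construction~\ref{con:orbit}). For every $\varphi$, it becomes Hom-finite after composing $\varphi$ with any sufficiently large shift. The marked points sweep out closed curves, the \emph{sutures}, in the boundary of the mapping torus $M_\varphi$. The fibration singles out an open cone in $H^1(M_\varphi;\RR)$ over a face of the Thurston norm ball, the \emph{fibered cone}.

\begin{introthm}[Theorem~\ref{thm:main}]
Let $\kk$ be algebraically closed. Let $\varphi$ and $\varphi'$ be graded diffeomorphisms of graded marked surfaces of negative Euler characteristic, with Hom-finite orbit categories. Then $\cC(\varphi,1)$ and $\cC(\varphi',1)$ are triangle equivalent if and only if, after inverting $\varphi'$ if necessary, there is an orientation preserving diffeomorphism $M_\varphi\to M_{\varphi'}$ that matches the oriented sutures, the fibered cones and the gradings. The same condition is necessary for an equivalence $\cC(\varphi,\xi)\simeq\cC(\varphi',\xi')$.
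\end{introthm}

So the bare triangulated category determines $M_\varphi$, and hence its volume when it is hyperbolic. On the other hand, it forgets the surface. If $b_1(M_\varphi)\geq2$, then the same category is an orbit category of graded gentle algebras with arbitrarily many vertices (Corollary~\ref{cor:many}).

The group $G=\pi_1(M_\varphi)$ acts on the graded curves in the universal cover $\tS$ of $\bS$. An \emph{axis} is a graded line between two ends of $\tS$ with non-trivial stabilizer. In the Hom-finite case this stabilizer is infinite cyclic, so an axis defines a closed curve in $M_\varphi$. This curve need not lie in a fiber.

\begin{introthm}[Theorems~\ref{thm:objects} and~\ref{thm:int}]
Let $\cC(\varphi,\xi)$ be Hom-finite, over any field. Its indecomposable objects correspond bijectively to the $G$-orbits of graded open arcs in $\tS$ and the $G$-orbits of axes with an indecomposable local system. The dimension of the space of morphisms between two of them is their intersection number times the two ranks, plus explicit $\Hom$ and $\Ext^1$ terms when the curves agree up to shift.
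\end{introthm}

We prove this for every torsion-free group acting on a circle with Hom-finite orbit category. The group $\pi_1(\bS)$ gives back the classification of \cite{HKK} for smooth and proper algebras.

Several ingredients come from earlier work. Our dg category is an equivariant form of the matrix factorizations of Dyckerhoff--Kapranov \cite{DK} and Igusa--Todorov \cite{IT}. To classify objects we decompose their pull-backs into barcodes \cite{BC}, which extends the description of simple modules by closed arcs in \cite{LQZ}, and we descend in the manner of Dowbor--Skowro\'nski \cite{DS}. The comparison of coverings through maximal tori follows an idea used for finite-dimensional algebras, see \cite{LM,BR}. For cluster categories, different algebras were related through gradings by Amiot--Oppermann \cite{AO}. The use of a single flow for nearby fibrations is taken from \cite{Th,Fr}.

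Section~\ref{sec:surf} passes from surfaces to circle actions. Section~\ref{sec:model} constructs the orbit categories and describes their objects and morphisms. Section~\ref{sec:indep} shows that they do not depend on the fibration within a face, and Section~\ref{sec:recon} reconstructs the $3$-manifold.

\subsection*{Conventions}
Categories and functors are linear over a field $\kk$, modules are right modules, and $gf$ means $f$ followed by $g$. We write $\cD(\cA)$ for the derived category of a dg category $\cA$ and $\per\cA$ for its subcategory of compact objects. Hom-finite means that each space $\Hom(X,Y)$ is finite-dimensional.

\section{Graded marked surfaces and circle actions}\label{sec:surf}

Our conventions for surfaces are those of \cite{HKK,LQZ}. A \emph{graded marked surface} $\bS^\lambda$ is a compact connected oriented surface $\bS$ with non-empty boundary, a line field $\lambda$, and finitely many open and closed marked points. These alternate along each boundary component, and each component has at least one of each kind. The set of open marked points is $\bM$. We exclude the disc with $|\bM|=1$.

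Angles are measured clockwise, in half turns. An \emph{open arc} is a non-trivial homotopy class of paths between points of $\bM$. A \emph{grading} of it is a continuous real lift $\vartheta$ of the angle from $\lambda$ to its tangent line, and the shift $[1]$ adds $1$ to $\vartheta$. An \emph{oriented intersection} of two graded arcs in minimal position is a clockwise angle from the first to the second at a common point, where opposite angles are identified. If its size is $\kappa$, its \emph{index} is $\vartheta+\kappa-\vartheta'$.

A \emph{full formal arc system} $\bA$ is a set of simple, pairwise non-crossing graded open arcs that cut $\bS$ into polygons with one closed marked point each. The graded gentle algebra $\Lambda_\bA$ has a basis consisting of one idempotent for each arc and of the oriented intersections between the arcs. The degree is the index, and the product is concatenation of angles. All connected, homologically smooth, finite-dimensional graded gentle algebras arise in this way \cite{LP}. We use two standard facts.
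\begin{itemize}
\item[(F1)] The arcs of $\bA$ form a spine of $\bS$ with vertex set $\bM$. So there are $|\bM|-\chi(\bS)$ of them, and their lifts to $\tS$ form a tree.
\item[(F2)] Draw the quiver of $\Lambda_\bA$ with its vertices at the midpoints of the arcs and its arrows across the inner angles of the polygons. It is a deformation retract of $\bS$.
\end{itemize}

\begin{definition}
A \emph{circle action} consists of a countable totally ordered set $L$, a group $\Gamma$ acting on $L$ by order automorphisms, and a central element $T\in\Gamma$ such that $Tx>x$ and $\{T^nx\}_{n\in\ZZ}$ is unbounded in both directions for all $x\in L$. We put $G=\Gamma/\langle T\rangle$. A \emph{grading} is a homomorphism $\deg\colon\Gamma\to\ZZ$ with $\deg T=2$.
\end{definition}

A \emph{cut} is a non-empty proper lower subset of $L$. The cuts are totally ordered by inclusion. We identify $x\in L$ with the cut $\{y\mid y\leq x\}$, so that $x\leq a$ means $x\in a$. A \emph{line} is a pair $J=(a,b)$ of cuts with $a<b<Ta$. It is an \emph{arc} if $a,b\in L$. For lines $J=(a,b)$ and $J'=(a',b')$ we define
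\[
J[1]=(b,Ta),\qquad J\tl J'\iff a\leq a'<b\leq b'<Ta.
\]
There is at most one $i$ with $J\tl J'[i]$. The relation $\tl$ is reflexive and is contained in the product order. Given a grading, $G$ acts on lines by
\begin{equation}\label{eq:action}
gJ=(\gamma a,\gamma b)[-\deg\gamma],\qquad\text{where $\gamma\in\Gamma$ lifts $g$.}
\end{equation}
This action commutes with the shift and preserves $\tl$.

\begin{construction}\label{con:circle}
Let $\varphi$ be an orientation preserving diffeomorphism of $\bS$ that preserves both sets of marked points. A \emph{grading} of $\varphi$ is a homotopy class of homotopies from $\varphi_*\lambda$ to $\lambda$. The mapping torus $M_\varphi$ is oriented by the fiber and the suspension flow. Its \emph{sutures} are the oriented closed orbits through $\bM$.

Put $\pi=\pi_1(\bS)$ and $G=\pi_1(M_\varphi)=\pi\rtimes\langle t\rangle$. This group is torsion-free. It acts on $\tS$, which is the space of flow lines in the universal cover of $M_\varphi$. Let $P\subset\partial\tS$ be the preimage of $\bM$, with its clockwise cyclic order. Let $L$ be the universal cover of the cyclically ordered set $P$, with deck transformation $T$. Let $\Gamma$ be the group of pairs $(g,\gamma)$, where $g\in G$ and $\gamma$ is an order automorphism of $L$ that commutes with $T$ and lifts the action of $g$ on $P$. This is the \emph{circle action of $\varphi$}. We write $\Gamma_\pi$ for the preimage of $\pi$ in $\Gamma$.
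\end{construction}

\begin{lemma}\label{lem:dict}
\begin{enumerate}
\item The graded open arcs in $\tS$ can be identified with the arcs of $L$, compatibly with the shift. For $X\neq Y$, there is an oriented intersection of index $0$ from $X$ to $Y$ if and only if $X\tl Y$.
\item If $\varphi$ is graded, there is a unique grading $\deg$ for which \eqref{eq:action} is the geometric action of $G$ on graded arcs.
\item Every grading of the circle action of $\varphi$ comes from a line field on $\bS$ and a grading of $\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Identify the interior of $\tS$ with the unit disc, with $P$ on the unit circle. As $\tS$ is contractible, we can deform the line field to a constant one. Parametrize the circle clockwise by $\RR/2\ZZ$, so that $L\subset\RR$ and $Tx=x+2$. Up to a fixed constant, the chord from $x$ to $y$ has direction $(x+y)/2$. Send $(x,y)$ to this chord with this grading. The claims now follow from the definition of the index.

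(2) For $(g,\gamma)\in\Gamma$ and an arc $X=(x,y)$, we have $(\gamma x,\gamma y)=(gX)[d]$ for some $d$. Both $g$ and $\gamma$ preserve $\tl$ and commute with the shift. So $d$ is the same for any two arcs that meet, hence for all arcs. Put $\deg(g,\gamma)=d$.

(3) Line fields up to homotopy and gradings of $\Gamma_\pi$ are both torsors over $H^1(\bS;\ZZ)$, and (2) is a map of torsors. So the restriction of $\deg$ to $\Gamma_\pi$ comes from a unique $\lambda$. It is invariant under conjugation by $t$, so $\varphi_*\lambda$ is homotopic to $\lambda$. Shifting a grading of $\varphi$ changes the degree of a lift of $t$ by one.
\end{proof}

\begin{remark}
In this situation the cut attached to $x\in L$ lies just after $x$, at the next closed marked point. The other cuts are ends of $\tS$. So an arc $J$ can also be read as a closed arc, and $X\tl J$ says that $X$ crosses this closed arc with index $0$. The passage between the two readings is the half rotation of \cite{LQZ}.
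\end{remark}

\section{A geometric model for orbit categories}\label{sec:model}

\subsection{The dg category of a circle action}

Fix a graded circle action and a twisted group algebra $K=\bigoplus_{\gamma\in\Gamma}\kk u_\gamma$. This means that $u_1=1$ and $u_\gamma u_{\gamma'}\in\kk^\times u_{\gamma\gamma'}$. We require $q=u_T^{-1}$ to be central, and we give $u_\gamma$ the degree $-\deg\gamma$.

\begin{construction}
Let $U$ have a basis $e_0,e_1$ of degrees $-1,0$, and let $e_{ji}\in\End(U)$ be the matrix unit sending $e_i$ to $e_j$. In the graded tensor product $\End(U)\otimes K$, with the Koszul sign rule, put
\[
\delta=e_{10}+e_{01}q,\qquad s=e_{10}-e_{01}q.
\]
Since $\delta^2=q$ is central, $d=[\delta,-]$ is a differential. The dg category $\hA$ has the lines as objects, with
\[
\hA\big((a_0,a_1),(b_0,b_1)\big)=\operatorname{span}\{e_{ji}u_\gamma\mid\gamma a_i\leq b_j\}.
\]
Let $\cA$ be its full subcategory on the arcs, and put $\cC=\per\cA$. Both dg categories are graded by $G$. For a subgroup $N\subset G$, the components of degree in $N$ form subcategories $\hA_N$ and $\cA_N$, and we put $\cC_N=\per\cA_N$.
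\end{construction}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item The element $s$ is a closed isomorphism $J[1]\to J$ of degree $1$. If $\gamma$ lifts $g\in G$, then $z_g=s^{\deg\gamma}u_\gamma$ is a closed isomorphism $J\to gJ$ of degree $0$.
\item The space $H^0\hA_N(J,J')$ has the basis $\{z_g\mid g\in N,\ gJ\tl J'\}$, where $z_1=1$. The composite of basis elements $z_{g'}$ and $z_g$ is a non-zero multiple of $z_{g'g}$ if this belongs to the basis, and is zero otherwise.
\item For $x<y<z<Tx$ in $L$, there is an exact triangle $(x,y)\to(x,z)\to(y,z)\to(x,y)[1]$ in $\cC_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The elements $s$ and $u_\gamma$ graded commute with $\delta$ and with each other, and $s^2=-q$. This gives (1). It also shows that the component of $\hA(J,J')$ of degree $g$ is $\hA_1(gJ,J')z_g$. So it suffices to prove (2) for $N=1$.

Let $J=(a,b)$ and $J'=(a',b')$. In degree $0$ we have $e_{00}$ if $a\leq a'$, and $e_{11}$ if $b\leq b'$. Since $de_{00}=s=-de_{11}$, the only possible cocycles are the multiples of $1$. In degree $-1$ we have $e_{01}$ if $b\leq a'$, and $e_{10}q^{-1}$ if $Ta\leq b'$. Each has differential $1$. This proves (2).

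The formula for $\hA$ also defines a contractible object $(y,y)$. The sequence of dg modules $0\to(x,y)\to(x,z)\oplus(y,y)\to(y,z)\to0$, with maps $\pm1$, is exact. This proves (3).
\end{proof}

In particular, $\cC$ is Hom-finite if and only if
\begin{equation}\label{eq:finite}
\{g\in G\mid gX\tl Y\}\text{ is finite for all arcs $X$ and $Y$.}
\end{equation}

\subsection{Orbit categories of graded gentle algebras}

Take the graded circle action of a graded diffeomorphism $\varphi$. Then $\cA_\pi$, formed with the group algebra $\kk\Gamma_\pi$, depends only on $\bS^\lambda$.

\begin{proposition}
For each full formal arc system $\bA$, the dg category $\cA_\pi$ is derived Morita equivalent to $\Lambda_\bA$. In particular $\cC_\pi\simeq\per\Lambda_\bA$.
\end{proposition}

\begin{proof}
Choose lifts $X_1,\dots,X_n$ of the arcs of $\bA$. They generate $\cC_\pi$, by (F1) and Lemma~\ref{lem:basic}(3). By Lemmas~\ref{lem:dict} and~\ref{lem:basic}, the cohomology of the full subcategory on the $X_i$ has a basis consisting of the identities and the oriented intersections. Angles that can be concatenated have a non-zero product. Otherwise the outer two lifted arcs are disjoint, by (F1), and the product is zero. So the cohomology is $\Lambda_\bA$.

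The subcategory is graded by the fundamental groupoid of $\bS$ based at the midpoints of the arcs. By (F2) this groupoid is free on the arrows of the quiver. So the degrees of the arrows extend to a functor $\mu$ from the groupoid to $\ZZ$. The component of degree $g$ has cohomology only in degree $\mu(g)$. Truncating each component by $\tau_{\leq\mu(g)}$ gives a dg subcategory that maps quasi-isomorphically both to the subcategory and to its cohomology.
\end{proof}

\begin{construction}\label{con:orbit}
Let $\xi\colon\pi\to\kk^\times$ be a homomorphism, viewed also as a character of $\Gamma_\pi$. Lift $t$ to $\Gamma$. Let $K$ be the skew Laurent extension of $\kk\Gamma_\pi$ by an element $u_t$ with $u_tu_\gamma u_t^{-1}=\xi(\gamma)u_{t\gamma t^{-1}}$. For $\xi=1$ this is $\kk\Gamma$. The formulas
\[
F(X)=tX,\qquad F(f)=z_tfz_t^{-1}
\]
define a dg automorphism $F$ of $\cA_\pi$. It sends each graded arc to its image under $\varphi$, and $\xi$ rescales the morphisms. By Lemma~\ref{lem:basic}(1),
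\[
\cA_G(X,Y)=\bigoplus_{n\in\ZZ}\cA_\pi(F^nX,Y)\,z_t^n.
\]
So $\cA_G$ is the dg orbit category of $\cA_\pi$ by $F$ in the sense of \cite{Ke}. We call $\cC(\varphi,\xi)=\per\cA_G$ the \emph{triangulated orbit category}.
\end{construction}

\begin{lemma}
The category $\cC(\varphi[m],\xi)$ is Hom-finite for all but finitely many $m\in\ZZ$.
\end{lemma}

\begin{proof}
Put $\Lambda=\Lambda_\bA$. For some $c$, the objects $F^{\pm1}\Lambda$ lie in the closure of $\{\Lambda[i]\mid|i|\leq c\}$ under extensions and summands. Then $F^n\Lambda$ lies in the closure of $\{\Lambda[i]\mid|i|\leq c|n|\}$. As $\Lambda$ is finite-dimensional, $\Hom(F^n\Lambda[mn],\Lambda[j])$ vanishes for $|m|>c$, fixed $j$ and large $|n|$.
\end{proof}

\subsection{Axes and barcodes}

For the rest of this section, take any graded circle action such that $G$ is torsion-free and \eqref{eq:finite} holds.

\begin{lemma}\label{lem:dyn}
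\begin{enumerate}
\item Let $1\neq h\in\Gamma$ have degree $0$ and fix cuts $a<b<Ta$. Then $h$ moves all points of $b\setminus a$ strictly in one direction and all points of $Ta\setminus b$ strictly in the other. It fixes no other cut between $a$ and $Ta$.
\item The stabilizer $G_J$ of a line $J=(a,b)$ is trivial, or is generated by the image of such an element $h$. It is trivial if $J$ is an arc.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $x\in b\setminus a$ and $y\in Ta\setminus b$, and put $X=(x,y)$. If $hx\geq x$ and $hy\geq y$, then $X\tl h^nX$ for all $n\geq0$, against \eqref{eq:finite}. The same applies to $h^{-1}$. This proves the first claim. If $h$ fixed a cut $c$ with $a<c<b$, the first claim for $(a,c)$ would move $c\setminus a$ and $b\setminus c$ in opposite directions, a contradiction. The other interval is similar.

(2) An element of $G_J$ has a lift $\gamma$ of degree $0$ or $1$. In the second case $\gamma a=b$ and $\gamma b=Ta$. Then $\gamma^2T^{-1}$ is non-trivial, fixes $a$ and $b$, and commutes with $\gamma$. So it moves both intervals in the same direction, against (1). Thus $G_J$ is the group of elements of degree $0$ fixing $a$ and $b$. By (1) it acts freely on $b\setminus a$, and this set contains $b$ if $J$ is an arc.

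Suppose that $G_J\neq1$. Take $x\in b\setminus a$ and $h_0\in G_J$ with $h_0x>x$, and put $X=(x,h_0x)$. Every $h\in G_J$ with $x<hx<h_0x$ satisfies $X\tl hX$. By \eqref{eq:finite}, there is therefore an $h\in G_J$ for which $hx>x$ is minimal. By (1), the points $h^nx$ tend to $a$ and $b$. So for any $h'\in G_J$ there is an $n$ with $x\leq h^{-n}h'x<hx$, and then $h'=h^n$.
\end{proof}

An \emph{axis} is a line with $G_J\neq1$. For an axis we let $h$ be the generator that moves $b\setminus a$ upwards, and put $u=u_h$ and $K_J=\kk[u^{\pm1}]$. For other lines we put $K_J=\kk$.

We regard a line $J$ as the dg $\cA$-module $\hA(-,J)$, and write $\langle J\rangle$ for the dg $\cA_1$-module $\hA_1(-,J)$. Choose cofinal increasing sequences $x_n\in a\setminus T^{-1}b$ and $y_n\in b\setminus a$. Then $J$ and $\langle J\rangle$ are the increasing unions of the modules represented by the arcs $X_n=(x_n,y_n)$. Hence $J$ is induced from $\langle J\rangle$. For large $n$, the relation $X_n\tl J'$ is equivalent to $J\tl J'$. So Lemma~\ref{lem:basic}(2) and the Milnor sequence give
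\begin{equation}\label{eq:homlines}
\Hom_{\cD(\cA_1)}(\langle J\rangle,\langle J'\rangle)=H^0\hA_1(J,J').
\end{equation}

For $E\in\cD(\cA)$, let $E_1$ be its restriction to $\cA_1$, and put
\[
E(J)=\Hom(J,E)=\Hom(\langle J\rangle,E_1).
\]
Call $E$ \emph{locally finite} if $E(X)$ is finite-dimensional for all arcs $X$. Objects of $\cC$ are locally finite. Let $\rad E(J)$ be the sum of the images of the maps $E(J')\to E(J)$ induced by $1\colon J\to J'$, for $J\tl J'\neq J$. Put
\[
V_J(E)=E(J)/\rad E(J).
\]
This is a $K_J$-module. It is functorial in $E$, and $z_g$ identifies $V_{gJ}(E)$ with $V_J(E)$.

\begin{lemma}\label{lem:bar}
Let $E$ be locally finite.
\begin{enumerate}
\item There are finite-dimensional spaces $V_J$ with $E_1\cong\bigoplus_J\langle J\rangle\otimes V_J\cong\prod_J\langle J\rangle\otimes V_J$.
\item We have $E(J)=\prod_{J\tl J'}V_{J'}$, and $\rad E(J)$ is the product of the factors with $J'\neq J$. In particular $V_J\cong V_J(E)$.
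\item The projection $E(J)\to V_J(E)$ has a $K_J$-linear section.
\item A morphism between locally finite objects is invertible if it is invertible on every $V_J(-)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $o\in L$ and put $I=\{y\mid o<y<To\}$. By Lemma~\ref{lem:basic}, the arcs $(o,y)$ generate $\cC_1$, and $\cD(\cA_1)$ is the derived category of representations of the totally ordered set $I$. The lines with $o\leq a<b<To$ become the interval modules on $b\setminus a$. Every line is a shift of exactly one of them.

By \cite[Thm.~1.2]{BC}, a pointwise finite-dimensional representation of a totally ordered set is a direct sum of interval modules. This applies to each $H^n(E_1)$, and the sum is also a product. An interval module is the kernel of the surjection between the injective modules on $I\setminus a$ and $I\setminus b$. So $H^n(E_1)$ has injective dimension at most one. Hence there are morphisms $E_1\to H^n(E_1)[-n]$ inducing the identity on $H^n$, and $E_1\cong\prod_nH^n(E_1)[-n]$. This proves (1).

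(2) The first claim follows from (1) and \eqref{eq:homlines}. The image of $E(J'')\to E(J)$ is the product of those factors $V_{J'}$ of $E(J)$ with $J''\tl J'$. Write $J=(a,b)$ and $J'=(a',b')$, and take $x\in b\setminus a$ and $y\in Ta\setminus b$. Put
\[
R^x=\prod_{a'\geq x}V_{J'},\qquad R_y=\prod_{b'\geq y}V_{J'},
\]
where $J\tl J'$ throughout. These are the images of $E((x,b))$ and $E((a,y))$, or are zero if $x=b$ or $y=Ta$. The remaining factors have $a'<x$ and $b'<y$, so they satisfy $(x,y)\tl J'[1]$. By local finiteness, only finitely many of them are non-zero. This proves (2).

(3) We may assume that $J$ is an axis. By moving $x$ and $y$ downwards we can eliminate the finitely many remaining factors other than $V_J$. Then $\rad E(J)=R^x+R_y$. The description of $R^x$ and $R_y$ as images shows that
\[
R^xu^{-1}=R^{hx},\qquad R_yu=R_{h^{-1}y}.
\]
As $n\to\infty$ we have $h^nx\to b$ and $h^{-n}y\to Ta$. Thus $R^x=\varprojlim R^x/R^xu^{-n}$ and $R_y=\varprojlim R_y/R_yu^n$. A polynomial in $u^{-1}$ with non-zero constant term therefore acts bijectively on $R^x$, and the same holds for $u$ and $R_y$. Every non-zero element of $K_J$ is a unit times a polynomial of the first kind, and also a unit times one of the second kind. So it acts surjectively on $\rad E(J)$. A divisible module over the principal ideal domain $K_J$ is injective, which proves (3).

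(4) For an arc $X$, the induced map on the finite-dimensional space $\prod_{X\tl J}V_J$ is block triangular for the product order on lines, by \eqref{eq:homlines}. Its diagonal blocks are invertible.
\end{proof}

\subsection{Objects and morphisms}

For a line $J$ and a finite-dimensional $K_J$-module $V$, define the dg $\cA$-module
\[
B(J,V)=J\otimes_{K_J}V.
\]
Its restriction to $\cA_1$ is $\bigoplus_{J'\in GJ}\langle J'\rangle\otimes V$. If $J$ is an axis, then it is free over $K_J$, and there is an exact sequence
\begin{equation}\label{eq:res}
0\to J\otimes V\xrightarrow{\;u\otimes1-1\otimes u\;}J\otimes V\to B(J,V)\to0.
\end{equation}

\begin{lemma}\label{lem:cone}
Let $J=(a,b)$ be an axis, and take $x\in b\setminus a$ and $y\in Ta\setminus b$. Then $B(J,V)[1]$ is the cone of
\[
u\otimes1-1\otimes u\colon(x,y)\otimes V\to(hx,y)\otimes V.
\]
In particular $B(J,V)\in\cC$.
\end{lemma}

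\begin{proof}
Since $s$ commutes with $u$, we have $B(J,V)[1]\cong B((b,Ta),V)$. We claim that the displayed map is injective, with cokernel $B((b,Ta),V)$.

Evaluate at an arc and divide the basis elements $e_{ji}u_\gamma$ of $(b,Ta)$ into orbits under left multiplication by $u$. Each orbit spans a copy of $\kk[u^{\pm1}]$. By Lemma~\ref{lem:dyn}, the submodules $(x,y)\subset(hx,y)$ meet this copy in one of three ways, after renumbering:
\[
\kk[u^{\pm1}]\subset\kk[u^{\pm1}],\qquad\kk[u^{-1}]\subset u\kk[u^{-1}],\qquad\kk[u]\subset\kk[u].
\]
In each case the map is injective with cokernel $V$, because $u$ is invertible on $V$.
\end{proof}

\begin{theorem}\label{thm:objects}
Let $J$ run through representatives of the $G$-orbits of arcs and axes, and let $V$ run through the indecomposable finite-dimensional $K_J$-modules. Then the objects $B(J,V)$ form a complete and irredundant list of the indecomposable objects of $\cC$.
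\end{theorem}

\begin{proof}
Let $E\in\cC$. For each line $J$ in a set of orbit representatives, Lemma~\ref{lem:bar}(3) gives a morphism $J\otimes V_J(E)\to E$. It factors through $B(J,V_J(E))$, by \eqref{eq:res}. The sum
\[
\bigoplus_JB(J,V_J(E))\to E
\]
has a locally finite source and is invertible on $V_J(-)$ for the representatives, hence for all lines. By Lemma~\ref{lem:bar}(4) it is an isomorphism.

So an indecomposable $E$ is some $B(J,V)$ with $V$ indecomposable. If $G_J=1$, then $E=J$ is compact and is a union of arcs $X_n$. It is then a summand of some $X_n$, so $J\in GX_n$ is an arc.

Conversely, the listed objects lie in $\cC$ by Lemma~\ref{lem:cone}. The module $V_{J'}(B(J,V))$ is $V$ for $J'=J$ and is zero for $J'\notin GJ$. So they are indecomposable and pairwise non-isomorphic.
\end{proof}

In particular, the triangulated hull of $\cA$ is already idempotent complete. For a mapping torus, the objects coming from $\per\Lambda_\bA$ involve only arcs and axes with $G_J\cap\pi\neq1$. The other axes are closed curves in $M_\varphi$ of non-zero degree over the circle, and they give new objects of the hull.

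Let $\Int(J,J')$ be the number of $G$-orbits of pairs $(J_1,J_2)\in GJ\times GJ'$ with $J_1\tl J_2$ and $J_1\neq J_2$. For a mapping torus, it counts oriented intersections of index $0$ in $\tS$ modulo $\pi_1(M_\varphi)$.

\begin{theorem}\label{thm:int}
Let $J$ and $J'$ be arcs or axes, and put $E=B(J',V')$. Then
\begin{align*}
\dim\Hom_\cC(B(J,V),E)={}&\Int(J,J')\dim V\dim V'\\
&+\dim\Hom_{K_J}(V,V_J(E))+\dim\Ext^1_{K_J}(V,V_{J[1]}(E)).
\end{align*}
Here $V_{J''}(E)$ is $V'$, transported by $G$, if $J''\in GJ'$, and is zero otherwise.
\end{theorem}

\begin{proof}
We have $E(J)=\prod V'$, over the $J''\in GJ'$ with $J\tl J''$. This settles the case of an arc $J$. For an axis, \eqref{eq:res} shows that the left side equals
\[
\dim\Hom_{K_J}(V,E(J))+\dim\Ext^1_{K_J}(V,E(J[1])).
\]
The element $u$ permutes the factors of $E(J)$ as $h^{-1}$ permutes the lines $J''$. By Lemma~\ref{lem:dyn}, the group $G_J$ acts freely on the lines $J''\neq J$, and it has $\Int(J,J')$ orbits. A free orbit contributes the injective module $\Hom_\kk(K_J,V')$. It adds $\dim V\dim V'$ to the first term. The same analysis of $E(J[1])$ shows that only $V_{J[1]}(E)$ contributes to the second.
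\end{proof}

For a surface, each $x\in L$ has a predecessor $x^-$ and a successor $x^+$. Let $\nu$ be the derived Nakayama functor of $\cA$. It is exact, and $\Hom(E',\nu E)$ is naturally dual to $\Hom(E,E')$ for $E\in\cC$. Put $\tau=\nu[-1]$.

\begin{proposition}\label{prop:tau}
In a Hom-finite category $\cC(\varphi,\xi)$ we have $\tau(x,y)\cong(x^-,y^-)$ for arcs, and $\tau B(J,V)\cong B(J,V)$ for axes.
\end{proposition}

\begin{proof}
For $X=(x,y)$ put $SX=(x^-,y^-)[1]$. Then $X\tl Y$ if and only if $Y\tl SX$. Composition followed by the coefficient of $1$ is therefore a perfect pairing between $\Hom(X,Y)$ and $\Hom(Y,SX)$. So $\nu X\cong SX$. Since $z_gz_{g'}$ and $z_{g'}z_g$ have the same coefficient of $1$, the functor $\nu$ sends $z_g\colon X\to Y$ to $z_g\colon SX\to SY$. Hence $\tau$ sends the cone in Lemma~\ref{lem:cone} to the same cone with $x^-,y^-$ in place of $x,y$. These points lie in the same intervals, because the cuts $a$ and $b$ do not belong to $L$.
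\end{proof}

\section{Independence of the fibration}\label{sec:indep}

From now on, all surfaces have negative Euler characteristic. We use the following results of Thurston \cite[\S\S1--3]{Th} on $M=M_\varphi$. There is a seminorm on $H^1(M;\RR)$ with polyhedral unit ball, whose value on the class of a fibration is minus the Euler characteristic of the fiber. The class of the given fibration lies in the open cone over a top-dimensional face, its \emph{fibered cone}. Every class in this cone is represented by a closed $1$-form that vanishes nowhere, on $M$ or on $\partial M$. The primitive integral classes in the cone are classes of fibrations with connected fiber, and the fiber is unique up to isotopy.

\begin{proposition}\label{prop:top}
An orientation preserving diffeomorphism $M_\varphi\to M_{\varphi'}$ that matches the oriented sutures and the fibered cones induces an isomorphism of circle actions. Every isomorphism of circle actions arises in this way, after replacing $\varphi'$ by its inverse if necessary.
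\end{proposition}

\begin{proof}
Let $\mathcal B$ be the set of boundary planes of the universal cover $\widetilde M$. The set $P$ is the set of lifted sutures. Those in one plane form an interval in $P$, and their order is determined by the orientations of $M$ and of the sutures. So a fibration affects the cyclic order on $P$ only through the cyclic order that it induces on $\mathcal B$. The latter depends only on its cohomology class.

Represent a class in the fibered cone by a form $\omega$ as above, and choose a vector field tangent to $\partial M$ on which $\omega$ is positive. All nearby rational classes have representatives that are positive on this vector field. Their fibers are cross sections of one flow. The lifts of these fibers are all identified with the space of flow lines in $\widetilde M$, so they induce the same order on $\mathcal B$. As the cone is connected, the order is constant on it. This proves the first claim.

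Now take an isomorphism of circle actions. It gives an isomorphism $G\to G'$ and an equivariant bijection $P\to P'$. Two points of $P$ lie in the same plane exactly when one of the two intervals between them is finite. So we also get an equivariant bijection $\mathcal B\to\mathcal B'$, and $G\to G'$ preserves the peripheral structure. Both manifolds are Haken with incompressible boundary. By Waldhausen's theorem \cite[Cor.~6.5]{Wa}, the isomorphism is induced by a diffeomorphism $f$. Its lift induces the given bijection on planes, since distinct planes have distinct stabilizers.

On each boundary torus, the slope and the number of the sutures are determined by the action on $P$. After an isotopy near the boundary, $f$ therefore matches the sutures. In each plane the induced bijection of lifted sutures is monotone and equivariant, so it differs from the given one by a translation. A further isotopy makes them agree. Inverting $\varphi'$ reverses the orientation of $M_{\varphi'}$ and keeps the circle action. So we may assume that $f$ preserves the orientation, and then it preserves the orientations of the sutures.

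It remains to show that two fibrations of $M$ with the same order on $\mathcal B$ have the same cone. The order is a $G$-invariant simplicial $2$-cocycle, with values $0,\pm1$, on the simplex with vertex set $\mathcal B$. Collapse each boundary plane of $\widetilde M$ to a point and map the result equivariantly to this simplex. The map is unique up to equivariant homotopy, so we obtain a class $e\in H^2(M,\partial M)$. If a fiber $\Sigma$ induces the given order, then $e$ counts the triangles of an ideal triangulation of $\Sigma$, so $\langle e,\Sigma\rangle=-2\chi(\Sigma)$. By the first part, the Thurston norm agrees with the linear function $e/2$ on both open cones. Hence they are cones over the same face.
\end{proof}

We say that such a diffeomorphism \emph{matches the gradings} if the induced isomorphism $\Gamma\to\Gamma'$ preserves $\deg$. The next result does not need Hom-finiteness.

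\begin{theorem}\label{thm:indep}
Suppose that $\varphi$ and $\varphi'$ have isomorphic graded circle actions. Then for every $\xi$ there is a $\xi'$ such that the dg orbit categories of $(\varphi,\xi)$ and $(\varphi',\xi')$ are isomorphic. If $\xi=1$, one can take $\xi'=1$.
\end{theorem}

\begin{proof}
The dg category $\cA_G$ depends only on the graded circle action and on $K$. Since $\pi'$ is free, we can rescale the $u_\gamma$ with $\gamma\in\Gamma_{\pi'}$, keeping $u_T$, so that they multiply as in the group algebra. Conjugation by $u_{t'}$ then differs from the action of $t'$ by a character $\xi'$ of $\pi'$. If $K=\kk\Gamma$, no rescaling is needed and $\xi'=1$.
\end{proof}

\begin{corollary}\label{cor:many}
Let $\alpha$ be a primitive integral class in the fibered cone of $\varphi$ that is positive on each suture. Then $\cC(\varphi,\xi)$ is a triangulated orbit category of a graded gentle algebra with $\|\alpha\|+\sum_\sigma\alpha(\sigma)$ vertices, where $\sigma$ runs through the sutures. If $b_1(M_\varphi)\geq2$, these numbers are unbounded.
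\end{corollary}

\begin{proof}
Represent $\alpha$ by a fibration transverse to the sutures. Mark its fiber $\bS'$ where it meets the sutures, and let $\varphi'$ be the monodromy. By Proposition~\ref{prop:top}, $\varphi'$ has the same circle action as $\varphi$. By Lemma~\ref{lem:dict}(3), the given grading comes from a line field on $\bS'$ and a grading of $\varphi'$. Apply Theorem~\ref{thm:indep} and (F1). The classes in question are the primitive points of a non-empty open cone, which gives the last claim.
\end{proof}

For example, $b_1(M_\varphi)\geq2$ whenever $\varphi$ has at least two orbits of boundary components.

\section{A complete invariant for orbit categories}\label{sec:recon}

In this section $\kk$ is algebraically closed, $\chi(\bS)<0$, and $\cC=\cC(\varphi,\xi)$ is Hom-finite. We first single out a class of arcs in $\cC$. We then lift an equivalence of orbit categories through a tower of coverings, and read off the circle action in the limit.

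\subsection{Non-peripheral arcs}

The boundary of $\tS$ has infinitely many components. An arc is \emph{peripheral} if its two ends lie on the same one. Let $\cX$ be the set of non-peripheral arcs. Their underlying \emph{chords} are the edges of the complete multipartite graph on $P$ whose parts are the boundary components. Any two chords are linked by a chain of chords with common ends, and the triangles of Lemma~\ref{lem:basic}(3) link an arc to its shift. So $\cX$ is connected under $\tl$.

\begin{lemma}\label{lem:gen}
There is a full formal arc system $\bA$ without peripheral arcs. Every edge of the above graph is obtained from the lifts of $\bA$ by repeatedly adding the third side of a triangle in the graph.
\end{lemma}

\begin{proof}
By (F1), any system is connected and contains a non-peripheral arc. If it also contains a peripheral one, then some inner angle of a polygon has one side of each kind. Replace the peripheral side by the third side of the triangle that they span. This gives a full formal system with fewer peripheral arcs.

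Let $\Delta$ be the graph of all edges obtained from the lifts of $\bA$. It is connected and has vertex set $P$. Let $p$ and $p'$ lie in different parts. A shortest path from $p$ to $p'$ in $\Delta$ alternates between these two parts, since otherwise a triangle would shorten it. Let $D$ be the component of $p$ in the subgraph of $\Delta$ on these two parts, so that $p'\in D$. Some vertex of $D$ is joined to a vertex $r$ in a third part. Completing triangles joins $r$ to all of $D$, and then joins $p$ to $p'$.
\end{proof}

By Theorem~\ref{thm:objects}, the isomorphism classes of arcs in $\cC_N$ are their $N$-orbits, and arcs have local endomorphism rings. The morphisms $z_g\colon X\to Y$ with $gX\neq Y$ span an ideal, which has codimension one in each $\End(X)$. So they span the non-isomorphisms.

\begin{lemma}\label{lem:intrinsic}
An indecomposable $E\in\cC$ is isomorphic to an arc in $\cX$ if and only if there are non-isomorphisms $\cdots\to\tau^2E\to\tau E\to E$ all of whose finite composites are non-zero.
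\end{lemma}

\begin{proof}
Use Proposition~\ref{prop:tau}. For $X\in\cX$ we have $\tau^nX\tl X$ for all $n\geq0$, so the maps $1$ form such a sequence. For an axis, $\tau E\cong E$ and the radical of $\End(E)$ is nilpotent. Let $X$ be peripheral. A non-zero composite of $n$ non-isomorphisms gives $n$ distinct arcs $Y_i\in G\tau^iX$ with $Y_i\tl X$. Each $Y_i$ cuts off as many marked points as $X$ does. Only finitely many such arcs satisfy $Y_i\tl X$, so $n$ is bounded.
\end{proof}

\subsection{Weightings and coverings}

For $N\subset G$, let $\cH_N$ be the graded category with object set $\cX$ and $\cH_N^i(X,Y)=\Hom_{\cC_N}(X,Y[i])$. An \emph{exact triangle} of $\cH_N$ is a triple in $\cH_N^0(X,Y)\times\cH_N^0(Y,Z)\times\cH_N^1(Z,X)$ that is exact in $\cC_N$. We call a functor \emph{exact} if it preserves and reflects exact triangles.

\begin{lemma}\label{lem:reflect}
The inclusion $\cH_N\subset\cH_G$ is exact.
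\end{lemma}

\begin{proof}
The induction functor $\cC_N\to\cC_G$ is a triangle functor. It is naturally split injective on morphisms, because $\cA_N$ is a bimodule summand of $\cA_G$. In particular it reflects isomorphisms. Let $(f,g,h)$ be a triple in $\cH_N$ that is exact in $\cC_G$. Complete $f$ to an exact triangle $(f,g_1,h_1)$ in $\cC_N$. There is a morphism $r$ in $\cC_G$ with $rg_1=g$ and $hr=h_1$. Its projection to $\cC_N$ satisfies the same equations. It is therefore invertible in $\cC_G$, and so in $\cC_N$.
\end{proof}

Let $\GG$ be the group of exact graded automorphisms of $\cH_N$ that fix all objects.

\begin{definition}
A \emph{weighting} $w$ of $\cH_N$ is a grading of all spaces $\cH^i_N(X,Y)$ by a countable free abelian group $W$, compatible with composition, such that each character $W\to\kk^\times$ acts by an element of $\GG$. Two weightings \emph{commute} if they have a common refinement.

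The \emph{covering} $\cH_N^w$ has the objects $(X,p)$ with $X\in\cX$ and $p\in W$. The morphisms $(X,p)\to(Y,p')$ are the morphisms $X\to Y$ of weight $p'-p$. A triangle in it is exact if it is exact in $\cH_N$.
\end{definition}

We shall use that if a weighted space $\cH_N^i(X,Y)$ contains an isomorphism, then it contains a homogeneous one. Indeed, the non-isomorphisms form a proper subspace. In particular, an exact equivalence that preserves weights induces an exact equivalence of coverings.

A homomorphism $\beta\colon N\to W$ and a function $c\colon\cX\to W$ define a \emph{standard} weighting, in which a morphism $X\to Y$ of $G$-degree $g$ has weight $\beta(g)+c(Y)-c(X)$. Its characters act by dg automorphisms, so they do lie in $\GG$. For a standard weighting,
\begin{equation}\label{eq:cover}
\cH_{\ker\beta}\to\cH_N^w,\qquad X\mapsto(X,c(X)),
\end{equation}
is an exact equivalence onto a connected component. Indeed, it is fully faithful and exact, and its image is connected because $\cX$ is. The objects of this component have the form $(Y,c(Y)+\beta(g))$, and $z_g$ identifies such an object with the image of $g^{-1}Y$.

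\begin{lemma}\label{lem:commute}
For any two weightings $w$ and $w'$ of $\cH_N$, some element of $\GG$ transforms $w'$ into a weighting that commutes with $w$.
\end{lemma}

\begin{proof}
The exact triangles on given objects $X,Y,Z$ form a constructible set. To see this, pass to a minimal $A_\infty$-model, whose morphism spaces are finite-dimensional in each degree. A triple $(f,g,h)$ is exact if and only if there is a homotopy equivalence from the cone of $f$ to $Z$ that is compatible with $g$ and $h$ up to homotopy. This is the solvability of finitely many polynomial equations, so Chevalley's theorem applies. The stabilizer of a constructible set is a constructible subgroup, hence closed.

Enumerate the spaces $\cH^i_N(X,Y)$ as $U_1,U_2,\dots$. Then $\GG\subset\prod\mathrm{GL}(U_j)$ is defined by conditions each of which gives a closed subgroup and involves at most three factors. Impose the conditions involving only $U_1,\dots,U_m$, and project to $\prod_{j\leq n}\mathrm{GL}(U_j)$. As $m$ grows, the images stabilize at a linear algebraic group $\GG_n$. The maps $\GG_{n+1}\to\GG_n$ are surjective, and $\GG=\varprojlim\GG_n$. The two weightings give compatible tori $S_n,S'_n\subset\GG_n$.

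We construct compatible tori $\TT_n\supset S_n$ and compatible elements $a_n\in\GG_n$ with $a_nS_n'a_n^{-1}\subset\TT_n$, starting from $\GG_0=1$. Let $Q\subset\GG_{n+1}$ be the preimage of $\TT_n$, and let $\TT_{n+1}$ be a maximal torus of $Q$ containing $S_{n+1}$. It maps onto $\TT_n$, by \cite[11.14]{Bo}. Lift $a_n$ to $a\in\GG_{n+1}$. The torus $aS'_{n+1}a^{-1}\subset Q$ is conjugate into $\TT_{n+1}$ by an element of $Q$, by \cite[11.3]{Bo}. Multiplying by an element of $\TT_{n+1}$, we may take this element $r$ in the kernel of $Q\to\TT_n$. Put $a_{n+1}=ra$. The limit of the $a_n$ is the required element.
\end{proof}

\begin{proposition}\label{prop:standard}
If $N\subset\pi$, then every weighting $w$ of $\cH_N$ is transformed into a standard one by an element of $\GG$. Hence for each $X_0\in\cX$ there are a subgroup $N_1\subset N$ and an exact equivalence from $\cH_{N_1}$ to the component of $(X_0,0)$ in $\cH^w_N$. It has the form $X\mapsto(X,c(X))$ with $c(X_0)=0$.
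\end{proposition}

\begin{proof}
Lift the system of Lemma~\ref{lem:gen} to the surface $N\backslash\tS$. Let $\mathcal S\subset\cX$ contain one graded lift of each of its arcs. The full subcategory on $\mathcal S$ is spanned by the paths in the lifted quiver. By (F2), the fundamental groupoid of $N\backslash\tS$ is free on the arrows. So any assignment of weights to the arrows extends to a standard weighting.

Let $w_0$ be such an extension for the assignment that sends the arrows to a basis of a free abelian group. Its homomorphism $\beta$ has kernel $[N,N]$. By Lemma~\ref{lem:commute}, we may assume that $w$ commutes with $w_0$. Each arrow spans its own weight space for $w_0$, so it is homogeneous for $w$. Let $w_1$ be a standard weighting that agrees with $w$ on the arrows. It is constant on the weight spaces of $w_0$, so it commutes with $w$. The difference $v=w-w_1$ is a weighting that vanishes on the full subcategory on $\mathcal S$.

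It suffices to find $c$ such that each $\cH^*_N(X,Y)$ has $v$-weight $c(Y)-c(X)$. Suppose that $c$ has been found on a set $\mathcal K\supset\mathcal S$ of objects, and subtract it, so that $v=0$ on $\mathcal K$. If $Z$ is isomorphic to a shift of an object of $\mathcal K$, then a homogeneous isomorphism extends $c$ to $Z$. By Lemmas~\ref{lem:gen} and~\ref{lem:basic}(3), it remains to treat an exact triangle
\[
X\xrightarrow{f}Y\xrightarrow{g}Z\xrightarrow{h}X[1]\qquad\text{with }X,Y\in\mathcal K,\ Z\in\cX.
\]
Here $g$ and $h$ are non-zero, because the three objects are indecomposable.

The space $\{g'\mid g'f=0\}=\End(Z)g$ is graded, and $\rad\End(Z)\,g$ is a proper subspace. So after changing the triangle by an automorphism of $Z$, we may assume that $g$ is homogeneous. Choose $c(Z)$ so that $g$ has weight $0$, and subtract it. In the same way, $\{h'\mid h'g=0\}=\End(X)h$ is graded. Since $\End(X)$ has weight $0$, it follows that $h$ is homogeneous, say of weight $p$.

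For each character $\kappa$ of $W$, the triple $(f,g,\kappa(p)h)$ is exact. So there is an $r\in\End(Z)$ with $rg=g$ and $\kappa(p)hr=h$. Then both $r-1$ and $\kappa(p)r-1$ lie in the radical of $\End(Z)$. Hence $\kappa(p)=1$ for all $\kappa$, and $p=0$. The long exact sequences of the triangle now show that all morphisms between $Z$ and $\mathcal K$, and then all graded endomorphisms of $Z$, have weight $0$.

The last claim follows from \eqref{eq:cover}.
\end{proof}

\subsection{Reconstruction of the circle action}

Let $\cC'=\cC(\varphi',\xi')$ be a second category satisfying the assumptions of this section. We mark its data with primes.

\begin{proposition}\label{prop:lift}
Let $\Phi\colon\cC\to\cC'$ be a triangle equivalence. There is a bijection $\Theta\colon\cX\to\cX'$ that commutes with the shift, preserves $\tl$ in both directions, and satisfies $\Theta X\cong\Phi X$ in $\cC'$.
\end{proposition}

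\begin{proof}
By Lemma~\ref{lem:intrinsic}, $\Phi$ induces an exact equivalence $\Psi\colon\cH_G\to\cH'_{G'}$. All isomorphism classes of objects on both sides are countably infinite, so we may take $\Psi$ to be bijective on objects. Fix $X_0\in\cX$ and put $X_0'=\Psi X_0$.

\emph{The first covering.} The fibrations give standard weightings $\alpha\colon G\to\ZZ$ and $\alpha'\colon G'\to\ZZ$. By Lemma~\ref{lem:commute}, we may change $\Psi$ on morphisms so that they commute when $\Psi$ is used to identify the two categories. Consider the covering for the weighting $(\alpha,\alpha')$.

By Lemma~\ref{lem:reflect}, $\alpha'$ restricts to a weighting of $\cH_\pi$. By \eqref{eq:cover}, we have $\cH_G^\alpha\simeq\cH_\pi$, so our covering is equivalent to $\cH_\pi^{\alpha'}$. By Proposition~\ref{prop:standard}, the component of $(X_0,0,0)$ is equivalent to $\cH_{N_1}$ for some $N_1\subset\pi$. By symmetry, it is also equivalent to $\cH'_{N_1'}$ for some $N'_1\subset\pi'$. We obtain an exact equivalence $\Psi_1\colon\cH_{N_1}\to\cH'_{N_1'}$ with $\Psi_1X\in G'\Psi X$ for all $X$, and with $\Psi_1X_0=X_0'$.

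\emph{The tower.} Suppose that $\Psi_n\colon\cH_{N_n}\to\cH'_{N'_n}$ has been constructed. The group $N'_n$ is free, so its abelianization defines a standard weighting. Pull it back along $\Psi_n$, and apply Proposition~\ref{prop:standard} and \eqref{eq:cover}. This gives subgroups $N_{n+1}\subset N_n$ and $N'_{n+1}=[N'_n,N'_n]$, and an exact equivalence $\Psi_{n+1}\colon\cH_{N_{n+1}}\to\cH'_{N'_{n+1}}$ with
\[
\Psi_{n+1}X\in N'_n\Psi_nX,\qquad\Psi_{n+1}X_0=X'_0.
\]
We do this for odd $n$, and exchange the two sides for even $n$. Since free groups are residually solvable, $\bigcap N_n$ and $\bigcap N'_n$ are trivial.

\emph{The limit.} The orbits $N'_n\Psi_nX$ decrease with $n$. They have at most one common element, because $G'$ acts freely on arcs. We call it $\Theta X$ if it exists. It exists for $X_0$. Suppose that it exists for $X$, and let $X\tl Y$. Then $\Hom_{\cC'_{N'_n}}(\Theta X,\Psi_nY)\neq0$, so the sets
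\[
\{Y'\in N'_n\Psi_nY\mid\Theta X\tl Y'\}
\]
are non-empty. They decrease, and they are finite by \eqref{eq:finite}. Hence $\Theta Y$ exists and $\Theta X\tl\Theta Y$. The case $Y\tl X$ is the same. As $\cX$ is connected, $\Theta$ is defined everywhere. The same construction from the other side gives its inverse. It commutes with the shift because each $\Psi_n$ does so on isomorphism classes.
\end{proof}

\begin{lemma}\label{lem:rigid}
A bijection $\Theta\colon\cX\to\cX'$ that commutes with the shift and preserves $\tl$ in both directions has the form $(x,y)\mapsto(\theta x,\theta y)[m]$. Here $m\in\ZZ$, and $\theta\colon L\to L'$ is an order isomorphism that commutes with $T$.
\end{lemma}

\begin{proof}
Let $X$ and $Y$ have distinct chords. These chords share an end if and only if exactly one of the following holds: $X\tl Y[i]$ for some $i$, or $Y\tl X[i]$ for some $i$. So $\Theta$ preserves adjacency of edges in the multipartite graph. The infinite maximal sets of pairwise adjacent edges are the stars of the vertices. Hence $\Theta$ acts on chords through a bijection $P\to P'$.

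The relation $\tl$ orders the chords at a point $p$ by the position of their other ends. Any three points of $P$ are joined to a common point $p$, so the bijection preserves the cyclic order. Lift it to $\theta$. Then $\Theta(x,y)$ is a shift of $(\theta x,\theta y)$. The amount of this shift is constant along $\tl$, and so it is constant.
\end{proof}

\begin{lemma}\label{lem:full}
Let $\psi$ be a bijection of $\cX$ that commutes with the shift, preserves $\tl$ in both directions, and maps each $G$-orbit to itself. Then $\psi$ is the action of an element of $G$.
\end{lemma}

\begin{proof}
For $X=(x,y)\in\cX$, choose $g_X\in G$ such that $r_X=g_X^{-1}\psi$ fixes $X$. Apply Lemma~\ref{lem:rigid} to $r_X$. Absorbing a power of $T$ into $\theta$, we may assume that $m\in\{0,-1\}$.

Suppose that $m=0$ for some $X$. Then $\theta x=x$, and $\theta$ permutes the arcs $(x,y')\in\cX$ monotonically. Each of them is related to $X$ by $\tl$ in one direction or the other. By \eqref{eq:finite}, each $G$-orbit contains only finitely many of them. A monotone bijection with finite orbits is the identity, so $\theta$ fixes all these $y'$. It commutes with taking successors, so it also fixes the points on the boundary component of $x$. Hence $\psi=g_X$.

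Otherwise $m=-1$ for every $X$. Let $\theta$ and $\theta'$ belong to $X=(x,y)$ and $X'=(x,y^+)$. Then
\[
\theta x=y,\quad\theta y=Tx,\qquad\theta'x=y^+,\quad\theta'y^+=Tx.
\]
The element $r_{X'}r_X^{-1}=g_{X'}^{-1}g_X$ of $G$ acts on $\cX$ as $\theta'\theta^{-1}$, without a shift. By \eqref{eq:action}, it has a lift of degree $0$ that acts on $L$ as $\theta'\theta^{-1}$. This lift sends $y$ to $y^+$ and $x$ to $x^-$. So it is non-trivial, and it fixes the cuts at both ends of the boundary components of $x$ and of $y$. As there is a third boundary component, at least three of these cuts are distinct modulo $T$. This contradicts Lemma~\ref{lem:dyn}(1).
\end{proof}

\begin{theorem}\label{thm:main}
Let $\kk$ be algebraically closed. Let $\varphi$ and $\varphi'$ be graded diffeomorphisms of graded marked surfaces of negative Euler characteristic, with Hom-finite orbit categories. The following are equivalent.
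\begin{enumerate}
\item There is a triangle equivalence $\cC(\varphi,\xi)\simeq\cC(\varphi',\xi')$ for some $\xi$ and $\xi'$.
\item There is a triangle equivalence $\cC(\varphi,1)\simeq\cC(\varphi',1)$.
\item The graded circle actions of $\varphi$ and $\varphi'$ are isomorphic.
\item After inverting $\varphi'$ if necessary, there is an orientation preserving diffeomorphism $M_\varphi\to M_{\varphi'}$ that matches the oriented sutures, the fibered cones and the gradings.
\end{enumerate}
Moreover, any equivalence as in {\rm(1)} acts on the isomorphism classes of non-peripheral arcs as such a diffeomorphism followed by a shift.
\end{theorem}

\begin{proof}
Conditions (3) and (4) are equivalent by Proposition~\ref{prop:top}. Theorem~\ref{thm:indep} shows that (3) implies (2), and (2) implies (1).

Assume (1), and let $\Theta$ be given by Proposition~\ref{prop:lift}. For $g\in G$, the bijection $\Theta g\Theta^{-1}$ of $\cX'$ maps each $G'$-orbit to itself, because $\Phi(gX)\cong\Phi X$. By Lemma~\ref{lem:full}, it is the action of an element of $G'$. By symmetry, and because both actions are free, conjugation by $\Theta$ is an isomorphism $G\to G'$. The map $\theta\colon L\to L'$ of Lemma~\ref{lem:rigid} induces an equivariant bijection $P\to P'$, and hence an isomorphism $\Gamma\to\Gamma'$. It preserves $\deg$ by \eqref{eq:action}. This proves (3) and the last assertion.
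\end{proof}

\begin{corollary}
Under the assumptions of Theorem~\ref{thm:main}, the triangulated category $\cC(\varphi,\xi)$ determines the manifold $M_\varphi$. It determines $\Lambda_\bA$ up to derived equivalence if and only if $b_1(M_\varphi)=1$.
\end{corollary}

\begin{proof}
If $b_1=1$, then $\pi$ is the kernel of every surjection $G\to\ZZ$. So an isomorphism of graded circle actions identifies $\cA_\pi$ with $\cA'_{\pi'}$. If $b_1\geq2$, apply Corollary~\ref{cor:many}, noting that the number of vertices is the rank of $K_0(\per\Lambda_\bA)$.
\end{proof}

\begin{example}
Let $\bS$ be the one-holed torus with one open marked point and the constant line field, so that $\Lambda_\bA$ has two vertices. Let $\varphi$ act on $H_1(\bS)$ by $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, with a sufficiently large shift. Then $M_\varphi$ is the exterior of the figure-eight knot. The indecomposable objects of $\cC(\varphi,1)$ are arcs, and closed curves in this hyperbolic manifold with local systems. The triangulated category determines the knot exterior.
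\end{example}

\begin{remark}
Theorem~\ref{thm:main} does not decide which pairs $\xi,\xi'$ give equivalent categories. We also do not know whether (1) implies (3) without Hom-finiteness.
\end{remark}

\end{document}
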